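\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of the Machado--Seade criterion]{An elementary proof of the Machado--Seade criterion for weighted homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Machado and Seade showed that weighted homogeneity of a reduced complex analytic germ is detected by a holomorphic vector field that vanishes at the origin and points outward along one link. We reprove their theorem in full generality without functional analysis, Cartan's Theorem~B or Artin approximation. Cauchy's inequality in the time variable shows that the inward flow contracts. An integral along the flow then gives convergent coordinates in which the germ is weighted homogeneous.
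\end{abstract}
\maketitle

\section{The criterion}

A weighted homogeneous germ is contracted to the origin by the backward flow of its Euler field. Machado and Seade \cite{MS2} proved that the behavior of a vector field on just one link is enough to recognize such a germ. The purpose of this note is to give a simpler proof of their theorem.

Write $\OO_N=\C\{z_1,\ldots,z_N\}$, with maximal ideal $\m$. For a germ $(X,0)\subset(\C^N,0)$ with ideal $I$, let $\m_X$ be the maximal ideal of $\OO_{X,0}=\OO_N/I$. We call the germ \emph{weighted homogeneous} if, for some embedding and some positive integer weights on the coordinates, $I$ has homogeneous polynomial generators. Holomorphic vector fields on the germ are derivations of $\OO_{X,0}$. A field $v$ that vanishes at $0$ preserves $\m_X$, and its \emph{spectrum} is the set of its eigenvalues on $\m_X/\m_X^2$.

Let $B_\varepsilon$ be the open ball of radius $\varepsilon$ about $0$, and let $L_\varepsilon=X\cap\partial B_\varepsilon$ be the link. We always take $\varepsilon$ so small that $X$ is closed and analytic in a neighborhood of $\overline B_\varepsilon$ and $v$ is defined near $X\cap\overline B_\varepsilon$. We also regard $v$ as the map to $\C^N$ with components $v_i=v(z_i)$. It is \emph{transversal} to the link if its radial component $\re\sum_i v_i\bar z_i$ has no zero on $L_\varepsilon$, singular points included. It points \emph{strictly outward} if that component is positive there.

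\begin{theorem}[Machado--Seade]\label{thm:main}
For a reduced complex analytic germ $(X,0)$, these conditions are equivalent:
\begin{enumerate}
\item\label{item:wh} The germ is weighted homogeneous.
\item\label{item:single} For some choice of local coordinates and some small link, there is a holomorphic vector field on $X$ that vanishes at $0$ and points strictly outward along that link.
\item\label{item:spectrum} Some holomorphic vector field on $X$ vanishes at $0$ and has its spectrum in an open half-plane whose boundary contains $0$.
\end{enumerate}
For a connected link, it is enough in \eqref{item:single} that the field be transversal.
\end{theorem}

The criterion was conjectured for isolated hypersurface singularities in \cite{MS1}. Liu and Zhang \cite{LZ1,LZ2} proved that case for fields transversal to all small links. Under their hypothesis the radius is monotone along trajectories, so the flow contracts and one can apply Morvan's theorem on germs with a contracting automorphism \cite{Morvan}. That theorem rests on the stable manifold and Poincar\'e--Dulac theorems. A single link gives no such monotonicity. In \cite{MS2}, the spectrum is located by applying the Fredholm alternative to a composition operator. Its compactness comes from the canonical Fr\'echet topology of a reduced space, Theorem~B, the open mapping theorem and Montel's theorem. The grading is then constructed formally, by a Chevalley decomposition, and transferred to $X$ by Artin approximation.

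We keep the two steps \eqref{item:single}$\Rightarrow$\eqref{item:spectrum}$\Rightarrow$\eqref{item:wh} of \cite{MS2}, but use none of the results just listed. In the first step, the inward flow stays in the ball even for slightly non-real times. Cauchy's inequality then forces its speed to tend to zero, and this gives the contraction. In the second, an explicit integral produces holomorphic coordinates that are generalized eigenfunctions of the field, so no formal isomorphism has to be made convergent. Beyond basic complex analysis and differential equations, we need local parametrization, the finiteness of compact analytic subsets of $\C^N$ \cite[Chapter~III]{GuR}, and the Artin--Rees lemma with its corollary, Krull's intersection theorem \cite[\S8]{Mat}.

Several ideas have precedents. For $X=\C^N$, the attracting behavior forced by one transversal sphere is due to Douady and Ito; see \cite{Ito}. Our speed estimate imitates the bound $\|Ae^{tA}\|\le C/t$ for bounded analytic semigroups, and it exploits the room left by a relatively compact image, as in \cite{EH}. The passage from contraction to the spectrum through first jets follows \cite[\S\S4--5]{LZ2}. The coordinates we construct are those of Poincar\'e and Dulac, and correcting approximate eigenfunctions along a contracting flow is a classical method; see \cite{St,KR}. The final use of finite quotients and rational weights is adapted from \cite{MS2}.

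\section{From one link to the spectrum}

The first lemma is standard; compare \cite[Chapter~V, \S6]{GR}. It is also needed in \cite{MS2}, where it is derived from Theorem~B. We include a proof by the classical device of traces, to show that nothing deep is involved.

\begin{lemma}\label{lem:jets}
Let $W$ be a neighborhood of $0$ in a reduced analytic space $X$. If $f_n\in\OO(W)$ tend to zero uniformly, then their classes in $\OO_{X,0}/\m_X^k$ tend to zero for every $k$.
\end{lemma}

\begin{proof}
Let $M$ be a finite module over a local analytic algebra with maximal ideal $\n$. Call a sequence in $M$ \emph{null} if it tends to zero in each finite-dimensional space $M/\n^kM$. A sequence in $M$ that is null in a larger finite module $M'$ is null in $M$, because the Artin--Rees lemma gives $M\cap\n^lM'\subset\n^kM$ for large $l$. The reduced ring $A=\OO_{X,0}$ embeds in the product of the local rings of the irreducible components, so we may assume that $(X,0)$ is irreducible.

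By local parametrization, after shrinking $W$ there is a finite branched covering $\pi\colon W\to\Delta$ of a polydisc, with $\pi^{-1}(0)=\{0\}$, such that finitely many monomials $g_1,\ldots,g_p$ generate $A$ as a module over $R=\OO_{\Delta,0}$. Summing over the unbranched fibers and applying Riemann's extension theorem defines an $R$-linear map $\Tr\colon A\to R$. The map
\[
 A\longrightarrow R^p,\qquad f\longmapsto\bigl(\Tr(fg_j)\bigr)_j,
\]
is injective: if $f$ is in its kernel, the power sums $\Tr(f^m)$, $m\ge1$, all vanish, so $f=0$ by Newton's identities. The functions $\Tr(f_ng_j)$ tend to zero uniformly on $\Delta$, hence so do their Taylor coefficients at $0$. Thus $(f_n)$ is null in $R^p$, and therefore in the $R$-module $A$. Since the maximal ideal of $R$ maps into $\m_X$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:spectrum}
Let $v$ be a holomorphic vector field on a reduced germ $(X,0)$. If $v$ vanishes at $0$ and points strictly outward along $L_\varepsilon$, then its spectrum lies in $\{\re\lambda>0\}$.
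\end{lemma}

\begin{proof}
Put $K=X\cap\overline B_\varepsilon$, and let $\varphi_s$ be the local complex-time flow of $-v$ on $X$. After multiplying $v$ by a small positive constant, $\varphi_s(z)$ is defined and holomorphic for $|s|<2$ and $z$ near $K$. Since $-v$ points strictly inward, the flow is defined on $K$ for all real $t>0$, and $\varphi_t(K)\subset B_\varepsilon$. By compactness there is $r\in(0,1)$ such that $\varphi_s(K)\subset K$ for all \emph{complex} $s$ with $|s-1|<r$.

For $z\in K$, the $n$th iterate $(\varphi_s)^n(z)$ is therefore a holomorphic function of $s$ on this disc, bounded by $\varepsilon$. For real $s$ it equals $\varphi_{ns}(z)$, so its derivative at $s=1$ is $-n\,v(\varphi_n(z))$. Cauchy's inequality gives
\begin{equation}\label{eq:speed}
 |v(\varphi_n(z))|\le\frac{\varepsilon}{rn}\qquad(z\in K,\ n\ge1).\tag{$*$}
\end{equation}

The zeros of $v$ in $K$ avoid the link. They form a compact analytic subset of $B_\varepsilon$, which is finite. Hence, for each sufficiently small $\eta>0$, the function $|v|$ has a positive lower bound on $L_\eta$, and \eqref{eq:speed} shows that $\varphi_n(K)$ misses $L_\eta$ for large $n$. Fix a connected open neighborhood $W\subset K$ of $0$ in $X$. The set $\varphi_n(W)$ is connected and contains $0$, so it lies in $B_\eta$ for large $n$. In other words, $\varphi_n\to0$ uniformly on $W$.

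Let $\lambda$ be in the spectrum, and let $\ell$ be a linear form whose class $[\ell]\ne0$ in $\m_X/\m_X^2$ is an eigenvector for $\lambda$. By Lemma~\ref{lem:jets},
\[
 e^{-n\lambda}[\ell]=[\ell\circ\varphi_n]\longrightarrow0,
\]
so $\re\lambda>0$.
\end{proof}

\section{From the spectrum to homogeneous coordinates}

\begin{lemma}\label{lem:grading}
A complex analytic germ, reduced or not, is weighted homogeneous if it carries a holomorphic vector field that vanishes at $0$ and has spectrum in $\{\re\lambda>0\}$.
\end{lemma}

\begin{proof}
Embed the germ so that $I\subset\m^2$, and lift the field to a derivation $D$ of $\OO_N$ with $D(I)\subset I$. The eigenvalues $\lambda_1,\ldots,\lambda_N$ of $D$ on $\m/\m^2$ form the given spectrum. Choose $\delta>0$ and an integer $k\ge2$ with $\delta<\re\lambda_i<k\delta$ for all $i$. Take linear coordinates in which the linear part of $D$ is in Jordan form, with sufficiently small off-diagonal entries. Then the radial component of $D$ is at least $\delta|z|^2$ near $0$, so the flow $\psi_t$ of $-D$ satisfies $|\psi_t(z)|\le e^{-\delta t}|z|$ there for $t\ge0$.

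For $g\in\m^k$, the integral
\[
 u=\int_0^\infty e^{\lambda_it}\,g\circ\psi_t\,dt
\]
thus converges uniformly near $0$ and is $O(|z|^k)$, so $u\in\m^k$. Moreover,
\[
 (D-\lambda_i)u=-\int_0^\infty\frac{d}{dt}\bigl(e^{\lambda_it}\,g\circ\psi_t\bigr)\,dt=g.
\]
Hence $D-\lambda_i$ maps $\m^k$ onto itself.

Generalized eigenvectors lift along the surjection $\m/\m^k\to\m/\m^2$ of finite-dimensional spaces. So there are $p_i\in z_i+\m^2$ and $m\ge1$ with $(D-\lambda_i)^mp_i\in\m^k$. By the preceding paragraph, this element equals $(D-\lambda_i)^mu_i$ for some $u_i\in\m^k$. The functions $x_i=p_i-u_i$ are then holomorphic coordinates with
\[
 (D-\lambda_i)^mx_i=0.
\]
By Leibniz's rule, each monomial $x^a$ is a generalized eigenvector of $D$ with eigenvalue $\sum_ia_i\lambda_i$.

Choose a $\Q$-linear map $\sigma\colon\sum_i\Q\lambda_i\to\Q$ for which the numbers $w_i=\sigma(\lambda_i)$ are positive integers. To get one, approximate the values of $\re$ on a basis by rationals and clear denominators. Give $x_i$ the weight $w_i$. A monomial of weighted degree $d$ then has its eigenvalue in $\sigma^{-1}(d)$.

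Expand any $f\in I$ as $\sum_df_d$, where $f_d$ is a homogeneous polynomial in $x$ of weighted degree $d$. For each $q$, the operator $D$ acts on $\OO_N/(I+\m^q)$. The classes of the $f_d$ in this space are almost all zero, and their sum is zero. They lie in sums of generalized eigenspaces for the disjoint sets $\sigma^{-1}(d)$, so every one of them is zero. Krull's theorem says that $\bigcap_q(J+\m^q)=J$ for every ideal $J$ of $\OO_N$. Taking $J=I$ gives $f_d\in I$. Taking $J=(f_0,f_1,\ldots)$ gives $f\in(f_0,f_1,\ldots)$. Thus $I$ is generated by weighted homogeneous polynomials in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{item:wh} holds with weights $w_i$, the Euler field $\sum_iw_iz_i\partial_{z_i}$ preserves $I$ and has radial component $\sum_iw_i|z_i|^2$, which proves \eqref{item:single}. Lemma~\ref{lem:spectrum} shows that \eqref{item:single} implies \eqref{item:spectrum}. Given \eqref{item:spectrum}, a constant multiple of the field has spectrum in the right half-plane, and Lemma~\ref{lem:grading} yields \eqref{item:wh}. Finally, if $v$ is transversal to a connected link, its radial component cannot change sign there, so one of $\pm v$ satisfies \eqref{item:single}.
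\end{proof}

\subsection*{AI declaration}
This note was written by Claude, an AI system made by Anthropic. It has not been independently refereed.

\end{document}
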